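\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\hh}{\mathfrak h}
\newcommand{\hf}{\mathbf f}
\newcommand{\hg}{\mathbf g}
\newcommand{\sy}{\mathbf s}
\newcommand{\bL}{\boldsymbol{\mathscr L}}
\newcommand{\sP}{\mathscr P}
\newcommand{\cpt}{\mathrm{cpt}}
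\newcommand{\op}{\mathrm{op}}
\newcommand{\Lc}{\mathscr L_p^{\mathrm{cpt}}}
\newcommand{\Lo}{\mathscr L_p^{\mathrm{op}}}
\newcommand{\KL}{L_p^{\mathrm{KL}}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Artin factorization at Eisenstein points of Hida families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any prime and let $f=E_1(\chi_1,\chi_2)$ be any weight-one Eisenstein series of level prime to $p$ with $\chi_1(p)=\chi_2(p)$. We prove that the $p$-adic $L$-function of the cuspidal Hida family through $f$, normalized by compact periods, specializes at $f$ to a product of two Kubota--Leopoldt functions. The formula holds for both signs and all tame twists, and for odd $p$ and integral periods its constant is a unit. This removes all the restrictions on the conductors and on $p$ from a theorem of Polo and Rivero. With the periods of the open modular curve, we show that the function has a simple zero at weight one and compute its derivative exactly. For $p\geq5$ we also prove the factorization, in the appropriate sign, at every reducible point of every primitive cuspidal Hida family. The proofs identify the specialized modular symbol with a family of periods of Siegel units.
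\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a cuspidal Hida family passes through a point with reducible Galois representation, Artin formalism predicts that its two-variable $p$-adic $L$-function restricts there to a product of two Kubota--Leopoldt functions. Such a point is never classical of weight at least two, so the prediction cannot be read off from critical values. Polo and Rivero \cite[Theorem~A]{PR} proved it, on even cyclotomic characters, for the irregular weight-one series $E_1(\chi_1,\chi_2)$ such that $\chi_1$, $\chi_2$ and $\chi_1\chi_2^{-1}$ have one and the same conductor $M>1$, with $p\geq5$ and $p\nmid M\varphi(M)$. They raise the problem of different conductors in \cite[\S1.5]{PR}. We prove the factorization for every irregular weight-one Eisenstein series, every prime and both signs, and then extend it to Eisenstein points of arbitrary weight.

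The closest earlier work, besides \cite{PR}, is that of Shih and Wang \cite{SW21,SW22}, who treat $E_1(\chi,\mathbf 1)$ under a Gorenstein hypothesis on the cuspidal Hecke algebra. On even characters, both \cite{SW22} and \cite{PR} use Sharifi's map and evaluate cup products of cyclotomic units by local reciprocity. On odd characters, \cite{SW22} adapts a formula of Fukaya and Kato \cite{FK} for the two-variable $p$-adic $L$-function modulo the Eisenstein ideal. That formula is a $\Lambda$-adic form of the congruences between cuspidal and Eisenstein periods found by Mazur \cite{Maz79} and developed by Stevens \cite{Ste} and Greenberg--Vatsal \cite{GV}. For Eisenstein points of critical slope, the factorization is due to Bella\"iche and Dasgupta \cite{BD}.

Our proof follows the method of Eisenstein periods. An Eisenstein family controls only one sign of the cuspidal modular symbol. At an irregular weight-one point, however, two Eisenstein families meet, and they control opposite signs. Once the method is developed for an arbitrary ordered pair of characters, it therefore gives both signs, with no use of Sharifi's map or of a reciprocity law. This is why the hypotheses on $p$ and on the conductors disappear.

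\subsection{The factorization in weight one}

Let $p$ be a prime, and let $\chi_1$ and $\chi_2$ be primitive Dirichlet characters of conductors $N_1$ and $N_2$ prime to $p$, with $\chi_1$ even and $\chi_2$ odd. Assume that $\chi_1(p)=\chi_2(p)$, and let $f$ be the $p$-stabilization of $E_1(\chi_1,\chi_2)$. A unique cuspidal Hida family $\hf$ of tame level $N_1N_2$ passes through $f$. Its completed local ring at $f$ is $A=L[[X]]$, where $L$ is a $p$-adic field with ring of integers $\cO$ and $X=k-1$ is the weight parameter.

The ordinary homology of the compactified modular curves has a free rank-one $\hf$-quotient $\sP^\pm_{\hf,\cpt}$ in each sign. These are the compact period modules, defined for the even sign in \cite[\S6.2]{PR}. Bases $\gamma^\pm$ turn the modular-symbol measure into a scalar measure on $\Z_p^\times$, whose specialization at $X=0$ is denoted $\Lc(f)$. We write $\Lc(f,\omega^a,j)$ for its value at $\omega^a\langle\cdot\rangle^j$, where $\omega$ is the Teichm\"uller character, and $\KL$ for the Kubota--Leopoldt function. We call $\gamma^\pm$ \emph{integral} if, modulo $X$, it generates the image of the homology with coefficients in $\cO$.

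\begin{thmA}
For every prime $p$ and every pair $(\chi_1,\chi_2)$ as above, there are constants $C^\pm\in L^\times$ such that
\[
 \Lc(f,\omega^a,j)=
 \begin{cases}
 C^+\,\omega^{-a}(N_2)\langle N_2\rangle^{-j}\,
   \KL(\chi_1\omega^{-a},1+j)\,\KL(\chi_2^{-1}\omega^{1+a},-j),& a\text{ even},\\[2pt]
 C^-\,\omega^{-a}(N_1)\langle N_1\rangle^{-j}\,
   \KL(\chi_2\omega^{-a},1+j)\,\KL(\chi_1^{-1}\omega^{1+a},-j),& a\text{ odd}.
 \end{cases}
\]
If $p$ is odd and the bases $\gamma^\pm$ are integral, then $C^\pm\in\cO^\times$.
\end{thmA}

The character $\chi_1$ may be trivial; a pole of one factor is then cancelled by a trivial zero of the other. No Gorenstein hypothesis is needed, even for the last assertion. Theorem~\ref{thm:weight-one} also gives the formula, with the same periods, for the twist by any Dirichlet character of conductor prime to $p$. This conductor may have primes in common with the level.

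\subsection{Open periods and the exact constant}

The cohomology of the open modular curves gives larger period modules $\sP^\pm_{\hf,\op}$. The length of $\sP^+_{\hf,\op}/\sP^+_{\hf,\cpt}$ is left undetermined in \cite[\S6.5]{PR}, where a computation for an auxiliary Drinfeld--Manin module suggests that it is one. We prove this. We also find a canonical basis of the open module, which leads to a formula with no unspecified constant.

We state the result for the even sign; for the odd sign one exchanges the indices $1$ and $2$. Let $\chi$ be the primitive character attached to $\chi_1\chi_2^{-1}$, write $G(\cdot)$ for Gauss sums, and put $\cL(\chi)=(\KL)'(\chi\omega,0)/L(\chi,0)$.

\begin{thmB}
One has $\sP^+_{\hf,\cpt}=X\sP^+_{\hf,\op}$, and the winding element $\sum_b\chi_1(b)\{\infty,b/N_1\}$ is a basis of $\sP^+_{\hf,\op}$. In this basis the $p$-adic $L$-function $\Lo(\hf)$ vanishes at $X=0$, and for even $a$,
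\[
 \frac{d}{dX}\Lo(\hf,\omega^a,j)\Big|_{X=0}
 =D\,\omega^{-a}(N_2)\langle N_2\rangle^{-j}\,
   \KL(\chi_1\omega^{-a},1+j)\,\KL(\chi_2^{-1}\omega^{1+a},-j),
\]
where
\[
 D=\frac{-G(\chi)}{G(\chi_1)G(\chi_2^{-1})L(\chi,0)}\cdot
   \frac{\cL(\chi^{-1})}{\cL(\chi)+\cL(\chi^{-1})}
   \prod_{\ell\mid N_1N_2}\Bigl(1-\frac{\chi^{-1}(\ell)}{\ell}\Bigr)^{-1}
   \prod_{\ell\mid pN_1}\Bigl(1-\frac1\ell\Bigr)^{-1}\neq0.
\]
\end{thmB}

For example, let $K$ be an imaginary quadratic field in which $p$ splits, with class number $h_K$ and $w_K$ roots of unity. If $\chi_1=\mathbf1$ and $\chi_2$ is the character of $K$, then $D=-\frac{p}{p-1}\cdot\frac{w_K}{4h_K}$.

\subsection{Eisenstein points of arbitrary weight}

Cuspidal families also meet Eisenstein families at the nontrivial zeros of Kubota--Leopoldt functions, and in weight zero because of Euler factors at the primes of the level. The cuspidal Hecke algebra is not known to be regular at these points, but the factorization holds on every branch through them. In the next statement $\eps$ is the cyclotomic character, and $\zeta_p(\cdot)$ is the Kubota--Leopoldt function regarded as a function of an odd character (see \S\ref{subsec:characters}).

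\begin{thmC}
Let $p\geq5$, let $\hg$ be a primitive cuspidal Hida family of tame level $N$, and let $g$ be a characteristic-zero point of its normalization at which the Galois representation is reducible. Write the semisimplification as $\psi\oplus\tau\kappa\eps$, where $\psi$ and $\tau$ are primitive of conductors $F_\psi$ and $F_\tau$ prime to $p$, and $\kappa$ is a character of $\Z_p^\times$, ordered so that $\psi(p)=a_p(g)$. Then there is $C\in L^\times$ such that
\[
 \Lc(g)(\sigma)=C\,\sigma(F_\psi)^{-1}\,\mathrm{Eul}(\sigma)\,
       \zeta_p(\psi^{-1}\sigma)\,\zeta_p(\tau\kappa\sigma^{-1})
\]
for all characters $\sigma$ of $\Z_p^\times$ with $\psi\sigma(-1)=-1$. Here $\mathrm{Eul}(\sigma)$ is an explicit product of Euler factors at the primes dividing $N/F_\psi F_\tau$.
\end{thmC}

The precise form, with twists, is Theorem~\ref{thm:all-weights}. Under the running hypotheses of \cite{FK}, it is in substance a specialization of the formula of Fukaya and Kato. Here there is no condition on $\varphi(N)$, on the characters or on the residual representation.

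\subsection{Organization of the article}

Section~\ref{sec:prelim} recalls ordinary homology and the modular-symbol measure. Section~\ref{sec:eis} constructs a family of Eisenstein functionals from Siegel units and evaluates it on this measure. Theorems~A and~B are proved in Section~\ref{sec:weight-one}, and Theorem~C in Section~\ref{sec:all-weights}.

Three points are left open. Theorem~C is not proved for $p=2,3$ outside weight one, because we use Ohta's $\Lambda$-adic Eichler--Shimura theorem. We do not determine the valuation of $C^\pm$ for $p=2$. Finally, we do not address the specialization hypotheses on Euler systems made in \cite{PR}.

\section{Preliminaries}\label{sec:prelim}

This section sets up the homology modules, periods and measures, and describes the Hecke eigenvalues at a reducible point. The prime $p$ is arbitrary until Section~\ref{sec:all-weights}. We fix an isomorphism $\overline\Q_p\simeq\C$. The finite extension $L/\Q_p$ is enlarged whenever necessary.

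\subsection{Characters and Dirichlet functions}\label{subsec:characters}

Put $\Gamma=\Z_p^\times$, $\Lambda=\cO[[\Gamma]]$ and $\Lambda_r=\cO[(\Z/p^r\Z)^\times]$, with group elements $[a]$. The inclusion $\eps:\Gamma\to\cO^\times$ factors as $\eps=\omega\langle\cdot\rangle$, where $\omega$ has conductor $4$ if $p=2$. A Dirichlet character is \emph{tame} if its modulus is prime to $p$. Tame characters and characters of $\Gamma$ are regarded as characters of $G_\Q$ by sending the arithmetic Frobenius $\Fr_\ell$ to $\ell$. For $\nu$ primitive of conductor $Q$, put $G(\nu)=\sum_{a\bmod Q}\nu(a)e^{2\pi ia/Q}$.

We regard the elements of the total ring of fractions $\operatorname{Frac}\Lambda$ as meromorphic functions on the space of characters of $\Gamma$. By Weierstrass preparation, such a function is determined on a connected component by its values at any infinite set of points of that component.

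For a primitive tame character $\beta$, let $\sigma\mapsto\zeta_p(\beta\sigma)$ be the function of this kind, defined where $\beta\sigma(-1)=-1$, such that
\[
 \zeta_p(\beta\rho\eps^n)=L^{(p)}(\beta\rho,-n)
 \qquad(\rho\text{ of finite order},\ n\geq0).
\]
The superscript means that the Euler factor at $p$ is removed. Thus
\begin{equation}\label{eq:dictionary}
 \KL(\beta\rho,s)=\zeta_p\bigl(\beta\rho\omega^{-1}\langle\cdot\rangle^{-s}\bigr)
 \qquad(\beta\rho\text{ even}).
\end{equation}
The function $\zeta_p(\beta\sigma)$ is nonzero on each component of its domain, and its only pole is at $\beta=\mathbf1$, $\sigma=\eps^{-1}$. If $c$ is prime to $2p$ and to the conductor of $\beta$, then $(1-c\,\beta\sigma(c))\zeta_p(\beta\sigma)$, extended by zero to the other components, belongs to $\Lambda$. See \cite[Chapters~7 and~12]{Was}.

\subsection{Ordinary homology and Hida families}\label{subsec:homology}

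Let $N$ be prime to $p$, with $Np\geq5$. For $r\geq2$, let $Y_r\subset X_r$ be the open and the compact complex modular curves of level $\Gamma_1(Np^r)$, and let $C_r$ be the set of cusps. Hecke operators act on homology by transposing their action on forms of weight two, so that
\begin{equation}\label{eq:hecke}
 T_\ell\{x,y\}=\sum_{b=0}^{\ell-1}\Bigl\{\frac{x+b}\ell,\frac{y+b}\ell\Bigr\}
    +\langle\ell\rangle\{\ell x,\ell y\}.
\end{equation}
The last term, in which $\langle\ell\rangle$ is the diamond operator, is omitted if $\ell\mid Np$. We write $U_p=T_p$ and let $e$ be the ordinary projector. Taking limits under pushforward gives
\[
 H^Y=\varprojlim eH_1(Y_r,\cO)\ \twoheadrightarrow\
 H=\varprojlim eH_1(X_r,\cO)\ \hookrightarrow\
 H^{\op}=\varprojlim eH_1(X_r,C_r;\cO).
\]
These are $\Lambda$-modules through the diamond operators at $p$. By Poincar\'e duality, $H$ and $H^{\op}$ are the ordinary cohomology modules of the compact and of the open curves used in \cite{PR}. The map $z\mapsto-\bar z$ induces an involution $\iota$, and a superscript $\pm$ denotes its eigenspaces after inverting $p$. Let $\hh\subset\operatorname{End}_\Lambda(H)$ be the $\Lambda$-algebra generated by all $T_n$ and all diamond operators.

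A \emph{branch} is the natural map $\hg:\hh\to A$, where $A$ is the completed local ring at an $L$-rational point of the normalization of an irreducible component of $\operatorname{Spec}\hh[1/p]$. Thus $A$ is a discrete valuation ring. We write $g:\hh\to L$ for the specialization of $\hg$, and $a_n(\hg)$, $a_n(g)$ for the images of $T_n$. The \emph{weight} of $g$ is the character $\kappa$ by which $g$ acts on $\Gamma$. Classical weight $k$ corresponds to $\kappa=\eps^{k-2}$.

We use the following standard facts of Hida theory \cite{Hid,Wil}; for small primes see \cite{Eme,GK}.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item The module $H^Y$ is free of finite rank over $\cO[[1+2p\Z_p]]$, and $H^Y\otimes_\Lambda\Lambda_r=eH_1(Y_r,\cO)$. As a formal consequence, the intersection pairings twisted by the Atkin--Lehner involution and $U_p^r$ give a Hecke-equivariant isomorphism $H^{\op}\simeq\operatorname{Hom}_\Lambda(H^Y,\Lambda)$, which reverses signs; see \cite[\S4]{Oht95} and \cite[\S1.6]{FK}. In particular $H$ is finitely generated and torsion-free over $\cO[[1+2p\Z_p]]$.
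\item Each minimal prime of $\hh$ comes from a primitive Hida family of tame level dividing $N$. If this level is $N$, we call the branches on it \emph{primitive}. The localization of $\hh$ at that prime is then a field, over which $H^+$ and $H^-$ have rank one. A primitive family is determined by almost all its eigenvalues $a_\ell$.
\item A branch carries an irreducible representation $\varrho_{\hg}:G_\Q\to\mathrm{GL}_2(\operatorname{Frac}A)$, unramified outside $Np$, in which $\Fr_\ell$ has trace $a_\ell(\hg)$ and determinant $\ell\,\hg(\langle\ell\rangle)$. At $p$ it has an unramified quotient on which Frobenius acts by $a_p(\hg)$. If $\hg$ is primitive, its conductor away from $p$ is $N$, and for $\ell\mid N$ the trace of Frobenius on the inertia coinvariants is $a_\ell(\hg)$, by \cite{Car} applied to the classical members of the family.
\end{enumerate}

\subsection{Periods and the modular-symbol measure}\label{subsec:measure}

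For $x\in\Q/\Z$, put $\sy(x)=(e\{\infty,x\})_r\in H^{\op}$. The next lemma is a version of the ordinary cusp computations in \cite[\S4.3]{Oht99} and \cite[Lemma~3.1]{Sha}.

\begin{lemma}\label{lem:cusps}
Let $C_r^p\subset C_r$ be the set of cusps with denominator divisible by $p$, including $\infty$, and let $h$ be the order of $p$ modulo $N$. Then $U_p$ is topologically nilpotent on $\cO[C_r^p]$, and $U_p^h=1$ on $\cO[C_r]/\cO[C_r^p]$. Consequently $\sy(x)\in H$ if $p$ divides the denominator of $x$, and $(U_p^h-1)H^{\op}\subset H$.
\end{lemma}

\begin{proof}
Two reduced fractions $u/v$ and $u'/v$ define the same cusp if $u\equiv u'$ modulo $\gcd(v,Np^r)$. We have $U_p^n(u/v)=\sum_{b\bmod p^n}(u+bv)/(p^nv)$ as a divisor. If $p\mid v$, these fractions are reduced and their cusps depend only on $b$ modulo $p^r$. For $n\geq r$ the sum is therefore divisible by $p^{n-r}$. If $p\nmid v$, exactly one term lies outside $C_r^p$, namely $u'/v$ with $p^nu'\equiv u\pmod v$. For $n=h$ this is the cusp $u/v$. The last assertions follow because $H_1(X_r,\cO)$ is the kernel of the boundary map to $\cO[C_r]$.
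\end{proof}

Let $\eta$ be a primitive tame character of conductor $m$. By \eqref{eq:hecke}, the elements $U_p^{-n}\sy(a/mp^n)$, for $n\geq1$ and $a\in(\Z/mp^n\Z)^\times$, define an $H$-valued measure on $(\Z/m\Z)^\times\times\Gamma$. For a character $\sigma$ of $\Gamma$, let $\bL(\eta\sigma)\in H$ be the integral of $\eta\sigma$. It has sign $\eta\sigma(-1)$, and for any character $\rho$ modulo $p^n$,
\begin{equation}\label{eq:measure}
 \bL(\eta\rho)=U_p^{-n}\sum_{a\in(\Z/mp^n\Z)^\times}\eta\rho(a)\,\sy(a/mp^n).
\end{equation}

Given a system of eigenvalues $g$, a \emph{$g$-eigenfunctional of sign $\pm$} on $H$ or $H^Y$ is an $\cO$-linear map $\Phi$ to $L$ with $\Phi\circ\iota=\pm\Phi$, on which $\Lambda$, the $T_n$ and the diamond operators act through $g$.

For a primitive branch $\hg$, let $\sP^\pm_{\hg,\cpt}$ be the largest torsion-free quotient of $H^\pm\otimes_\Lambda A$ on which the Hecke operators act through $\hg$. Define $\sP^\pm_{\hg,\op}$ in the same way from $H^{\op}$. By (H2), $\sP^\pm_{\hg,\cpt}$ is free of rank one, and it does not change if one omits the operators at primes dividing $N$, as is done in \cite{PR}. Taking the coordinate in a basis $\gamma^\pm$ and specializing gives a nonzero $g$-eigenfunctional $\Phi_\gamma^\pm$ on $H$. We put
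\[
 \Lc(g)(\eta\sigma)=\Phi^\pm_\gamma\bigl(\bL(\eta\sigma)\bigr),\qquad \pm1=\eta\sigma(-1).
\]
For $\eta=\mathbf1$ and $\sigma$ even, this is the function of \cite[\S6.2]{PR}.

\begin{lemma}\label{lem:nonvanishing}
An eigenfunctional $\Phi$ on $H$ which kills $\bL(\eta\rho)$ for all primitive tame $\eta$ and all $\rho$ of finite order is zero.
\end{lemma}

\begin{proof}
The paths from $\infty$ to its $\Gamma_1(Np^r)$-translates generate $H_1(X_r,\Z)$, and $\Phi$ is continuous. It is therefore enough to show that $\Phi(\sy(x))=0$ when $x$ has denominator $mp^n$, with $p\nmid m$ and $n\geq1$. We use induction on $m$. By Fourier inversion, we must show that $\Phi$ kills the sum in \eqref{eq:measure} for every character $\eta$ modulo $m$. For primitive $\eta$ this is the hypothesis.

Suppose that $\eta$ factors through $m/\ell$ for a prime $\ell$. The sum is then a combination of sums $\sum_b\sy((x+b)/\ell)$, where $x$ has denominator $mp^n/\ell$ and $b$ runs over the residues for which $(x+b)/\ell$ has denominator $mp^n$. By \eqref{eq:hecke}, such a sum differs from $T_\ell\,\sy(x)$ by diamond translates of symbols to which the induction hypothesis applies. It also applies to $\sy(x)$, so $\Phi$ kills the sum.
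\end{proof}

\subsection{Reducible specializations}

Let $\psi$ and $\tau$ be Dirichlet characters, not necessarily primitive, with moduli satisfying $N_\psi N_\tau=N$. A weight $\kappa$ is \emph{admissible} if $\psi\tau\kappa(-1)=1$. We then write $E_\kappa(\psi,\tau)$ for the system of eigenvalues
\begin{equation}\label{eq:eis-system}
 T_n\longmapsto\sum_{d\mid n,\ p\nmid d}\psi(n/d)\,\tau(d)\kappa(d)\,d,
 \qquad \langle d\rangle\longmapsto\psi\tau\kappa(d).
\end{equation}

\begin{lemma}\label{lem:reducible}
Let $\hg$ be a primitive branch of tame level $N$, and let $\kappa$ be the weight of $g$. If $\operatorname{tr}\varrho_{\hg}$ specializes to a sum of two characters, then $g=E_\kappa(\psi,\tau)$ for some $\psi,\tau$ with $N_\psi N_\tau=N$. If $\kappa=\eps^{-1}$, these characters are primitive.
\end{lemma}

\begin{proof}
By (H3), one of the two characters is a primitive tame character $\psi_0$ with $\psi_0(p)=a_p(g)$. The determinant shows that the other is $\psi'=\tau_0\kappa\eps$, with $\tau_0$ primitive and tame. This gives \eqref{eq:eis-system} away from $N$. Let $\ell\mid N$, and let $I_\ell$ be the inertia group.

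Suppose that $\varrho_{\hg}(I_\ell)$ is finite. Its traces are algebraic numbers, hence equal to their specializations, so $\varrho_{\hg}|_{I_\ell}\simeq\psi_0\oplus\tau_0$. Thus $\operatorname{ord}_\ell N$ is the sum of the conductor exponents of $\psi_0$ and $\tau_0$. The trace of Frobenius on coinvariants is an average of traces over a coset of inertia. Hence $a_\ell(g)=\psi_0(\ell)+\psi'(\ell)$, where a ramified character contributes zero.

Otherwise, Grothendieck's monodromy theorem shows that $\varrho_{\hg}|_{G_{\Q_\ell}}$ has a subcharacter $\mu\eps$ with quotient $\mu$, and nonzero monodromy. Then $\psi'/\psi_0=\eps^{\pm1}$ on $G_{\Q_\ell}$, which is impossible if $\kappa=\eps^{-1}$. If $\mu$ is ramified, the two conclusions of the preceding paragraph still hold, with $a_\ell(g)=0$. If $\mu$ is unramified, then $\operatorname{ord}_\ell N=1$, and $a_\ell(\hg)=\mu(\Fr_\ell)$ specializes to $\psi_0(\ell)$ or $\psi'(\ell)$. In these two cases we multiply by $\ell$ the modulus of $\tau_0$ or of $\psi_0$, respectively. The resulting characters $\psi$ and $\tau$ have the required properties.
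\end{proof}

\section{Siegel units and Eisenstein functionals}\label{sec:eis}

Fix $\psi$ and $\tau$, not necessarily primitive, with $N_\psi N_\tau=N$, and let $\theta$ be the primitive character attached to $\tau\psi^{-1}$. We interpolate the periods of the weight-two Eisenstein series attached to this pair. The result is a family of functionals on $H^Y$, which descends to $H$ at the zeros of a Kubota--Leopoldt function. We then evaluate the descended functional on the modular-symbol measure. All computations take place in weight two.

\subsection{The family of Eisenstein periods}

We recall the properties of Siegel units from \cite[\S1]{Kato}. Put $q=e^{2\pi iz}$, and let $B_2$ be the periodic second Bernoulli function. For a nonzero $w=(w_1,w_2)\in(\Q/\Z)^2$ with $0\leq w_1<1$, put
\[
 \Omega_w=\frac1{2\pi i}\,d\log\Bigl(q^{B_2(w_1)/2}
   \prod_{n\geq0}(1-q^{n+w_1}e^{2\pi iw_2})\prod_{n\geq1}(1-q^{n-w_1}e^{-2\pi iw_2})\Bigr).
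\]
Then $\gamma^*\Omega_w=\Omega_{w\gamma}$ for $\gamma\in\mathrm{SL}_2(\Z)$. If $c$ is prime to $6$ and to the order of $w$, then $2\pi i(c^2\Omega_w-\Omega_{cw})$ is the logarithmic differential of a nowhere vanishing holomorphic function on the upper half-plane, invariant under the stabilizer of $w$.

Put $M=N_\tau p^r$. For $a\in(\Z/M\Z)^\times$ and $b\in\Z/N_\psi\Z$, let $\Omega_{a,b}$ be the pullback of $\Omega_{(a/M,\,b/N_\psi)}$ under $z\mapsto Mz$. Conjugation by $\operatorname{diag}(M,1)$ carries $\Gamma_1(Np^r)$ into the stabilizer of $(a/M,b/N_\psi)$. Hence $\Omega_{a,b}$ is a differential on $Y_r$, and for $c$ prime to $6Np$ the periods of $c^2\Omega_{a,b}-\Omega_{ca,cb}$ on $H_1(Y_r,\Z)$ are integers. The same conjugation gives $\langle d\rangle^*\Omega_{a,b}=\Omega_{d^{-1}a,db}$.

Write $\psi(n)=\sum_{b\bmod N_\psi}\hat\psi(b)e^{2\pi inb/N_\psi}$. Since $p\nmid N_\psi$, we have $\hat\psi(b)\in\cO$. Also $\hat\psi(db)=\psi(d)^{-1}\hat\psi(b)$ for $d$ prime to $N_\psi$. For a character $\kappa$ modulo $p^r$, expanding the product gives
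\begin{equation}\label{eq:omega-kappa}
 -\sum_{a,b}\tau\kappa(a)\hat\psi(b)\,\Omega_{a,b}
 =\Bigl(\text{constant}+(1+\psi\tau\kappa(-1))
    \sum_{\substack{n,d\geq1\\p\nmid d}}\psi(n)\,\tau\kappa(d)\,d\,q^{nd}\Bigr)dz.
\end{equation}
We denote this differential by $2E_\kappa(z)\,dz$. A form of weight two is determined by its nonconstant coefficients. Hence $E_\kappa$ does not depend on $r$, is zero if $\kappa$ is not admissible, and is otherwise an eigenform with eigenvalues \eqref{eq:eis-system}.

For $c>1$ prime to $6Np$, put $\delta_c=c^2-\theta(c)^{-1}[c]^{-1}\in\Lambda$. This element does not vanish at any character of finite order.

\begin{proposition}\label{prop:family}
There is a $\Lambda$-linear map $\cE=\cE_{\psi,\tau}:H^Y\to\operatorname{Frac}\Lambda$ such that $\delta_c\,\cE(H^Y)\subset\Lambda$ for every $c$ as above, and
\[
 \cE(y)(\kappa)=2\int_{y_r}E_\kappa(z)\,dz
\]
for $y=(y_r)_r$ and every character $\kappa$ modulo $p^r$. As a function of the admissible weight $\kappa$, the map $\cE$ has eigenvalues $E_\kappa(\psi,\tau)$ and sign $-\psi(-1)$.
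\end{proposition}

\begin{proof}
For $y\in H_1(Y_r,\cO)$, put
\[
 \cE_{c,r}(y)=-\sum_{a,b}\tau(a)\hat\psi(b)\,[a]
      \int_y\bigl(c^2\Omega_{a,b}-\Omega_{ca,cb}\bigr)\in\Lambda_r.
\]
Reindexing the second term and using \eqref{eq:omega-kappa} gives $\kappa(\cE_{c,r}(y))=2\kappa(\delta_c)\int_yE_\kappa\,dz$. An element of $\Lambda_r$ is determined by its images under the characters. It follows that the maps $\cE_{c,r}$ are compatible as $r$ varies, are $\Lambda$-linear, and have the stated eigenvalues. Their limit, divided by $\delta_c$, is independent of $c$ and is the required map.

The $q$-expansions show that $\iota^*\Omega_{a,b}=-\overline{\Omega_{a,-b}}$. The periods in the definition of $\cE_{c,r}$ are real on integral cycles, and $\hat\psi(-b)=\psi(-1)\hat\psi(b)$. This gives the sign.
\end{proof}

If $\theta\kappa\eps^2$ is nontrivial, some $\delta_c$ is nonzero at $\kappa$. Then $\cE$ is regular at $\kappa$. Whenever $\cE$ is regular at $\kappa$, we write $\cE_\kappa:H^Y\to L$ for its value.

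\subsection{Periods around the cusps}

Let $u/v$ be a cusp in lowest terms. For a form $F$ of weight two, let $a_0(F,u/v)$ be the constant term of $F|_2\gamma$, where $\gamma\in\mathrm{SL}_2(\Z)$ has first column $(u,v)$. Put $d_0=\gcd(M,v)$, $u'=Mu/d_0$ and $v'=v/d_0$. Then
$\left(\begin{smallmatrix}M&0\\0&1\end{smallmatrix}\right)\gamma
=\gamma'\left(\begin{smallmatrix}d_0&*\\0&M/d_0\end{smallmatrix}\right)$,
where $\gamma'\in\mathrm{SL}_2(\Z)$ has first column $(u',v')$. Consequently
\begin{equation}\label{eq:constant-term}
 2a_0(E_\kappa,u/v)=-\frac{d_0^2}{2M}\sum_{a,b}\tau\kappa(a)\hat\psi(b)\,
      B_2\Bigl(\frac{au'}M+\frac{bv'}{N_\psi}\Bigr).
\end{equation}

\begin{proposition}\label{prop:descent}
Let $\kappa_0$ be an admissible weight such that $\theta\kappa_0\eps^2$ is nontrivial and $\zeta_p(\theta\kappa_0\eps)=0$. Then $\cE_{\kappa_0}$ factors through $H$.
\end{proposition}

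\begin{proof}
Choose $c$ with $\kappa_0(\delta_c)\neq0$. By \S\ref{subsec:characters}, the function $\kappa\mapsto\kappa(\delta_c)\zeta_p(\theta\kappa\eps)$, extended by zero, is an element $\xi\in\Lambda$. It vanishes at $\kappa_0$, and its value at any $\kappa$ of finite order is $\kappa(\delta_c)L^{(p)}(\theta\kappa,-1)$. It suffices to show that $\delta_c\cE(y)\in\xi\Lambda$ for $y\in\ker(H^Y\to H)$. Since $\xi\Lambda$ is closed, this amounts to $\cE_{c,r}(y_r)\in\xi\Lambda_r$ for every $r$.

For $s\geq r$, the cycle $y_s$ is a combination of loops around the cusps of $X_s$. The cusp $u/v$ has width $Np^s/\gcd(v,Np^s)$ on $X_s$. If $p^r\nmid v$, its loop therefore maps to $p^{s-r}$ times a loop on $Y_r$. Letting $s$ tend to infinity, we see that $y_r$ is an $\cO$-linear combination of loops around cusps with $p^r\mid v$.

Fix such a cusp. The integral of $2E_\kappa\,dz$ around it is the width times \eqref{eq:constant-term}. We have $p^r\mid d_0$ and $p\nmid u'$. The argument of $B_2$ is $n/(Np^r)$, where $n=N_\psi u'a+Mv'b$, and $\kappa(n)=\kappa(N_\psi u')\kappa(a)$. By the Chinese remainder theorem, the integral equals
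\begin{equation}\label{eq:loop}
 -R\,\kappa(N_\psi u')^{-1}\,\frac{Np^r}2
   \sum_{\substack{n\bmod Np^r\\p\nmid n}}\phi(n)\kappa(n)B_2\Bigl(\frac n{Np^r}\Bigr).
\end{equation}
Here $R\in\Z_p$ is the width times $d_0^2/(MNp^r)$, and $\phi(n)\in\cO$ is the sum of $\tau(a)\hat\psi(b)$ over the pairs $(a\bmod N_\tau,\ b\bmod N_\psi)$ with $N_\psi u'a+Mv'b\equiv n\pmod N$.

The function $\phi$ on $\Z/N\Z$ satisfies $\phi(tn)=\theta(t)\phi(n)$ for every unit $t$. On the orbit of a divisor $d$ of $N$ it is determined by $\phi(d)$, which is zero unless the conductor of $\theta$ divides $N/d$. Induction on divisibility gives $\phi(n)=\sum_d\phi_d\,\theta(n/d)$, with $\phi_d\in\cO$, where $d$ runs over these divisors and $\theta(n/d)=0$ if $d\nmid n$. By the Bernoulli formula for $L$-values at $-1$, the expression \eqref{eq:loop} is
\[
 R\,\kappa(N_\psi u')^{-1}\sum_d\phi_d\,d\,\kappa(d)\cdot L^{(p)}(\theta\kappa,-1).
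\]
This holds for all $\kappa$ modulo $p^r$. Hence $\cE_{c,r}$ sends the loop to $R\,[N_\psi u']^{-1}\bigl(\sum_d\phi_d\,d\,[d]\bigr)\xi$, as required.
\end{proof}

\subsection{The value on the modular-symbol measure}

Let $\eta$ be a primitive tame character of conductor $m$. Let $\psi_\eta$ and $\tau_\eta$ be the primitive characters attached to $\psi\eta^{-1}$ and $\tau\eta^{-1}$, and let $F_\eta$ be the conductor of $\psi_\eta$. For $\kappa$ admissible and $\psi\eta\sigma(-1)=-1$, define
\begin{equation}\label{eq:Z}
\begin{aligned}
 Z_{\psi,\tau}(\kappa;\eta,\sigma)
 ={}&\frac{G(\eta)}{G(\psi_\eta^{-1})}\,\sigma\Bigl(\frac m{F_\eta}\Bigr)\,
     \zeta_p(\psi_\eta^{-1}\sigma)\,\zeta_p(\tau_\eta\kappa\sigma^{-1})\\
 &\times\prod_{\ell\mid mN_\psi}\Bigl(1-\frac{\psi_\eta(\ell)}{\ell\,\sigma(\ell)}\Bigr)
        \prod_{\ell\mid mN_\tau}\Bigl(1-\frac{\tau_\eta(\ell)\kappa(\ell)}{\sigma(\ell)}\Bigr).
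\end{aligned}
\end{equation}
For fixed $\kappa$ and $\eta$, this meromorphic function of $\sigma$ is not identically zero. If $\psi$ and $\tau$ are primitive and $\eta=\mathbf1$, both products equal $1$.

The paths in \eqref{eq:measure} may end at poles of $E_\kappa\,dz$. To get around this, we remove the relevant constant terms with an auxiliary prime, as in the theory of partial modular symbols \cite{DD,BD}. The case $i>0$ of the next proposition is needed only in Section~\ref{sec:all-weights}.

\begin{proposition}\label{prop:mellin}
Let $\kappa_0$ be an admissible weight, $X$ a local parameter at $\kappa_0$, and $i\geq0$. Suppose that $X^i\cE$ is regular at $\kappa_0$ and that its value $\Phi$ there factors through $H$. Then, for every primitive tame $\eta$ and for $\psi\eta\sigma(-1)=-1$,
\[
 \Phi\bigl(\bL(\eta\sigma)\bigr)=
 \begin{cases}Z_{\psi,\tau}(\kappa_0;\eta,\sigma),&i=0,\\0,&i>0,\end{cases}
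\]
as meromorphic functions of $\sigma$.
\end{proposition}

\begin{proof}
Let $\rho$ have conductor $p^n>1$, and put $\nu=\eta\rho$ and $Q=mp^n$. Assume that $\psi\nu(-1)=-1$. Choose a prime $t\nmid NQ$ and set $\Delta_t=1-t\,\tau\nu^{-1}(t)[t]\in\Lambda$. We will construct a lift $y\in H^Y[1/p]$ of $\Delta_t\bL(\nu)$ such that
\begin{equation}\label{eq:lift}
 \cE(y)(\kappa)=\kappa(\Delta_t)\,Z_{\psi,\tau}(\kappa;\eta,\rho)
\end{equation}
as functions of the admissible weight $\kappa$.

\emph{Step 1: removing constant terms.} For admissible $\kappa$ of finite order, put
\[
 E_\kappa^\flat(z)=E_\kappa(z)-t^2\,\tau\kappa(t)\,E_\kappa(tz).
\]
Let $u/v$ be a cusp with $t\nmid v$. The constant term of $E_\kappa(tz)$ there is $t^{-2}a_0(E_\kappa,tu/v)$. Replacing $u$ by $tu$ in \eqref{eq:constant-term} multiplies $u'$ by $t$ and leaves $d_0$ and $v'$ unchanged. Hence $a_0(E_\kappa,tu/v)=\tau\kappa(t)^{-1}a_0(E_\kappa,u/v)$, and $E_\kappa^\flat$ vanishes at $u/v$.

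\emph{Step 2: construction of the lift.} Let $Y_r'$ be the open curve of level $\Gamma_1(Ntp^r)$. Let $D_r$ be the set of its cusps with denominator divisible by $p$ and prime to $t$. This condition is preserved by $U_p$, which therefore acts on $H_1(Y_r'\cup D_r,D_r;\cO)$. By Lemma~\ref{lem:cusps} in tame level $Nt$, we have $e\,\cO[D_r]=0$. It follows that
\[
 eH_1(Y_r',\cO)\longrightarrow eH_1(Y_r'\cup D_r,D_r;\cO)
\]
is surjective, and by compactness so is the inverse limit of these maps.

Let $\lambda_\infty$ be the loop from $z$ to $z+1$, and consider the compatible system of relative cycles
\[
 S=\sum_{0<a<Q}\nu(a)\Bigl(\Bigl\{\frac1Q,\frac aQ\Bigr\}-\frac aQ\,\lambda_\infty\Bigr).
\]
Choose a lift $y'\in\bigl(\varprojlim eH_1(Y_r',\cO)\bigr)[1/p]$ of $U_p^{-n}eS$. The maps $\pi_1,\pi_t:Y_r'\to Y_r$ induced by $z\mapsto z$ and $z\mapsto tz$ commute with $U_p$. Put
\[
 y=\pi_{1*}y'-t\,\tau(t)[t]\,\pi_{t*}y'.
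\]
The loop $\lambda_\infty$ is trivial on the compact curve, and $\sum_a\nu(a)=0$. Hence $\pi_{1*}y'$ and $\pi_{t*}y'$ map to $\bL(\nu)$ and $\nu(t)^{-1}\bL(\nu)$ in $H[1/p]$, so $y$ lifts $\Delta_t\bL(\nu)$.

By Step~1, integration of $E^\flat_\kappa\,dz$ is defined on $H_1(Y_r'\cup D_r,D_r;\cO)$ for large $r$. It has $U_p$-eigenvalue $\psi(p)$, a root of unity, so it is unchanged by $e$. Therefore
\begin{equation}\label{eq:period}
 \cE(y)(\kappa)=2\int_{y'_r}E_\kappa^\flat\,dz=2\psi(p)^{-n}\int_SE_\kappa^\flat\,dz.
\end{equation}

\emph{Step 3: the complex integral.} Join $1/Q$ to $a/Q$ by two vertical segments and a horizontal segment at height $T$. The segments above $1/Q$ cancel, since $\sum_a\nu(a)=0$. As $T\to\infty$, the horizontal segments contribute $a_0(E^\flat_\kappa,\infty)\sum_a\nu(a)a/Q$, which is cancelled by the terms involving $\lambda_\infty$. Thus
\[
 \int_SE_\kappa^\flat\,dz
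 =\int_{\infty}^0\sum_a\nu(a)E_\kappa^\flat(z+a/Q)\,dz,
\]
the integral being taken along the imaginary axis. The integrand is $G(\nu)\sum_{k\geq1}\nu^{-1}(k)a_k(E^\flat_\kappa)q^k$, and it decays exponentially at both ends. The integral is therefore $G(\nu)/(2\pi\sqrt{-1})$ times the value at $s=1$ of
\[
 \sum_{k\geq1}\frac{\nu^{-1}(k)a_k(E^\flat_\kappa)}{k^s}
 =\bigl(1-\tau\kappa\nu^{-1}(t)t^{2-s}\bigr)\,
   L^{(QN_\psi)}(\psi_\eta\rho^{-1},s)\,L^{(QN_\tau)}(\tau_\eta\kappa\rho^{-1},s-1).
\]
Here the Euler factors at the primes dividing the superscripts are removed.

At $s=1$ the first factor is $\kappa(\Delta_t)$. The last is $\zeta_p(\tau_\eta\kappa\rho^{-1})$ times the second product in \eqref{eq:Z}. The middle one is the first product in \eqref{eq:Z} times
\[
 L(\psi_\eta\rho^{-1},1)=\frac{\pi\sqrt{-1}}{G(\psi_\eta^{-1}\rho)}\,L(\psi_\eta^{-1}\rho,0)
   =\frac{\pi\sqrt{-1}}{G(\psi_\eta^{-1}\rho)}\,\zeta_p(\psi_\eta^{-1}\rho),
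\]
by the functional equation for an odd primitive character. Finally, $\eta(p)\psi_\eta(p)=\psi(p)$, so
\[
 \frac{G(\eta\rho)}{G(\psi_\eta^{-1}\rho)}
 =\frac{\eta(p)^n\rho(m)G(\eta)G(\rho)}{\psi_\eta(p)^{-n}\rho(F_\eta)G(\psi_\eta^{-1})G(\rho)}
 =\psi(p)^n\,\rho\Bigl(\frac m{F_\eta}\Bigr)\frac{G(\eta)}{G(\psi_\eta^{-1})}.
\]
Substitution in \eqref{eq:period} proves \eqref{eq:lift} for admissible $\kappa$ of finite order, and hence as an identity of meromorphic functions.

\emph{Step 4: specialization.} For at most one $\rho$ the character $\tau_\eta\kappa_0\eps\rho^{-1}$ is trivial; we exclude this $\rho$. Then $Z_{\psi,\tau}(\kappa;\eta,\rho)$ is regular at $\kappa_0$, and by Dirichlet's theorem we can choose $t$ with $\kappa_0(\Delta_t)\neq0$. Multiply \eqref{eq:lift} by $X^i$ and evaluate at $\kappa_0$. Since $\Phi$ factors through $H$, the left-hand side becomes $\kappa_0(\Delta_t)\Phi(\bL(\nu))$. Cancelling $\kappa_0(\Delta_t)$ gives the assertion at $\sigma=\rho$. Each component of the relevant parity contains infinitely many such $\rho$, so the assertion holds identically in $\sigma$.
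\end{proof}

\section{Artin factorization in weight one}\label{sec:weight-one}

We now prove Theorems~A and~B. Let $\chi_1,\chi_2$ be as in the introduction, and put $N=N_1N_2$ and $\alpha=\chi_1(p)=\chi_2(p)$. In this section $(\psi,\tau)$ is either ordering of the pair $\{\chi_1,\chi_2\}$. The equality at $p$ makes \eqref{eq:eis-system} symmetric in the two characters when $\kappa=\eps^{-1}$:
\[
 f=E_{\eps^{-1}}(\chi_2,\chi_1)=E_{\eps^{-1}}(\chi_1,\chi_2).
\]
The character $\theta$ is odd and $\theta(p)=1$, so $\zeta_p(\theta)=(1-\theta(p))L(\theta,0)=0$. By Proposition~\ref{prop:descent}, the value of $\cE_{\psi,\tau}$ at $\eps^{-1}$ is an $f$-eigenfunctional $\Phi_{\psi,\tau}$ on $H$. Its sign is $-\psi(-1)=\tau(-1)$. Proposition~\ref{prop:mellin} gives
\begin{equation}\label{eq:phi-weight-one}
 \Phi_{\psi,\tau}\bigl(\bL(\eta\sigma)\bigr)=Z_{\psi,\tau}(\eps^{-1};\eta,\sigma),
\end{equation}
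and in particular $\Phi_{\psi,\tau}\neq0$. The two orderings thus give one nonzero eigenfunctional of each sign. We parametrize the nearby weights by $\kappa=\eps^{-1}\langle\cdot\rangle^X$.

\subsection{Compact periods}

We use the following theorem of Betina, Dimitrov and Pozzi, valid for every prime $p$ \cite[Theorem~A(i)]{BDP}. If $\theta$ is a primitive odd tame character with $\theta(p)=1$, then the cuspidal eigencurve of tame level equal to the conductor of $\theta$ is \'etale over weight space at the $p$-stabilization of $E_1(\mathbf1,\theta)$.

\begin{lemma}\label{lem:rank-one}
The completed localization $\hh_f$ of $\hh$ at $f$ is $L[[X]]$, and the corresponding branch $\hf$ is primitive. In each sign, the $f$-eigenfunctionals on $H$ form a line.
\end{lemma}

\begin{proof}
Since $\Phi_{\psi,\tau}\neq0$, the system $f$ is a point of $\hh$. Let $\hg$ be a branch through it. Lemma~\ref{lem:reducible}, applied to the associated primitive branch, shows that the latter has level $N_1N_2$. Hence $\hg$ is primitive.

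Consider the primitive branch attached to $\hg\otimes\psi^{-1}$. Its trace specializes to $\mathbf1+\theta$. By the same lemma, its level is the conductor of $\theta$ and it passes through $E_1(\mathbf1,\theta)$. By \'etaleness there is only one such branch, and its eigenvalues lie in $L[[X]]$. Twisting back and using (H2), we find that $\hh_f[1/X]=L((X))$. As $\hh_f$ is finite and torsion-free over $L[[X]]$, it equals $L[[X]]$. By (H1) and (H2), the modules $H^\pm\otimes_\hh\hh_f$ are free of rank one. This gives the last assertion.
\end{proof}

\begin{theorem}\label{thm:weight-one}
Let $\gamma$ be a basis of the compact period module of $\hf$ of sign $\tau(-1)$. There is $C_\gamma\in L^\times$ such that
\[
 \Lc(f)(\eta\sigma)=C_\gamma\,Z_{\psi,\tau}(\eps^{-1};\eta,\sigma)
\]
for every primitive tame $\eta$ and every $\sigma$ with $\eta\sigma(-1)=\tau(-1)$. If $p$ is odd and $\gamma$ is integral, then $C_\gamma\in\cO^\times$.
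\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rank-one}, the nonzero eigenfunctionals $\Phi_\gamma$ and $\Phi_{\psi,\tau}$ satisfy $\Phi_\gamma=C_\gamma\Phi_{\psi,\tau}$ for some $C_\gamma\in L^\times$. The formula follows from \eqref{eq:phi-weight-one}.

Let $p$ be odd. Choose a prime $c>3$ with $c\equiv1\pmod N$ and $c\equiv-1\pmod p$. The value of $\delta_c$ at $\eps^{-1}$ is the unit $c^2-c$, so $\Phi_{\psi,\tau}(H)\subset\cO$. If this inclusion were strict, the measure $\sigma\mapsto Z_{\psi,\tau}(\eps^{-1};\mathbf1,\sigma)$ would be divisible in $\Lambda$ by a uniformizer of $\cO$. But $G(\psi^{-1})$ is a unit, and both Kubota--Leopoldt factors have $\mu$-invariant zero by Ferrero--Washington \cite{FW}. Hence $\Phi_{\psi,\tau}(H)=\cO$. Integrality of $\gamma$ means that $\Phi_\gamma(H)=\cO$, so $C_\gamma$ is a unit.
\end{proof}

Theorem~A is the case $\eta=\mathbf1$, $\sigma=\omega^a\langle\cdot\rangle^j$, rewritten by means of \eqref{eq:dictionary}. One takes $(\psi,\tau)=(\chi_2,\chi_1)$ for even $a$ and $(\chi_1,\chi_2)$ for odd $a$, and $C^\pm=C_\gamma/G(\psi^{-1})$.

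\begin{remark}
In the common-conductor setting of \cite{PR}, apply the twisted formula to the series $E_1(\mathbf1,\chi_2\chi_1^{-1})$ and to $\eta=\chi_1^{-1}$. For even $\rho$, \eqref{eq:Z} becomes
\[
 -\frac{G(\chi_2)}{G(\chi_1)}\,\KL(\chi_1\rho^{-1},1)\,\KL(\chi_2^{-1}\omega\rho,0).
\]
Up to a factor depending only on $p$ and the conductor, this is the value obtained by local reciprocity in \cite[Lemma~6.2]{PR}, Gauss sums included.
\end{remark}

\subsection{Open periods}

Put $\cL(\theta)=(\KL)'(\theta\omega,0)/L(\theta,0)$. We need the first-order variation of the $U_p$-eigenvalue. The numbers $\cL(\theta)$, $\cL(\theta^{-1})$ and $\cL(\theta)+\cL(\theta^{-1})$ are nonzero, and
\begin{equation}\label{eq:ap}
 a_p(\hf)\equiv\alpha\Bigl(1+\frac{\cL(\theta)\cL(\theta^{-1})}{\cL(\theta)+\cL(\theta^{-1})}\,X\Bigr)\pmod{X^2}.
\end{equation}
For the family through $E_1(\mathbf1,\theta)$, this is proved for all $p$ in \cite[Theorems~A and~D, and \S5]{BDP}; see also \cite{FG,DDP}. Our family is its twist by $\psi$, which multiplies $a_p$ by $\alpha$.

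Write $\sP_\cpt$ and $\sP_\op$ for the period modules of $\hf$ of sign $\tau(-1)$, and set
\[
 W=\sum_{b\in(\Z/N_\tau\Z)^\times}\tau(b)\,\sy(b/N_\tau),\qquad
 \mathfrak e=\prod_{\ell\mid N}\Bigl(1-\frac{\theta^{-1}(\ell)}\ell\Bigr)
             \prod_{\ell\mid pN_\tau}\Bigl(1-\frac1\ell\Bigr).
\]
For $\tau=\mathbf1$, this means $W=\sy(0)$.

\begin{theorem}\label{thm:open}
The image of $\bL(\tau)$ is a basis of $\sP_\cpt$, the image of $W$ is a basis of $\sP_\op$, and $\sP_\cpt=X\sP_\op$. For $\sigma(-1)=\tau(-1)$, let $\Lo(\hf)(\sigma)\in L[[X]]$ be the coordinate of $\bL(\sigma)$ in the basis $W$. Then
\[
 \Lo(\hf)(\sigma)\equiv D\,\sigma(N_\psi)^{-1}\zeta_p(\psi^{-1}\sigma)\,
      \zeta_p(\tau\eps^{-1}\sigma^{-1})\,X\pmod{X^2},
\]
where
\[
 D=-\frac{G(\theta)}{G(\tau)G(\psi^{-1})\,\mathfrak e\,L(\theta,0)}\cdot
     \frac{\cL(\theta^{-1})}{\cL(\theta)+\cL(\theta^{-1})}.
\]
\end{theorem}

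\begin{proof}
Apply \eqref{eq:phi-weight-one} with $\eta=\tau$ and $\sigma=\langle\cdot\rangle^j$. Then $\psi_\eta=\theta^{-1}$ and $\tau_\eta=\mathbf1$, so the two zeta factors are $\KL(\theta\omega,-j)$ and $\KL(\mathbf1,1+j)$. At $j=0$ the first vanishes, and the second has a simple pole with residue $1-1/p$. Letting $j$ tend to $0$, we obtain
\[
 Z_0:=\Phi_{\psi,\tau}\bigl(\bL(\tau)\bigr)
   =-\frac{G(\tau)}{G(\theta)}\,\mathfrak e\,\cL(\theta)L(\theta,0)\neq0.
\]
Hence $\bL(\tau)$ is a basis of $\sP_\cpt$. In this basis, the constant of Theorem~\ref{thm:weight-one} is $1/Z_0$.

Next take $n=1$ and $\rho=\mathbf1$ in \eqref{eq:measure}. The sum is $U_pW$ minus the terms with numerator divisible by $p$, and these terms add up to $\tau(p)W$. Thus
\begin{equation}\label{eq:improved}
 \bL(\tau)=(1-\alpha U_p^{-1})W.
\end{equation}
Let $h$ be as in Lemma~\ref{lem:cusps}, so that $\alpha^h=1$. By \eqref{eq:ap}, both $a_p(\hf)^h-1$ and $1-\alpha/a_p(\hf)$ generate the ideal $(X)$. That lemma then shows that $\sP_\cpt\to\sP_\op$ is an isomorphism after inverting $X$, with $X\sP_\op\subset\sP_\cpt$. By \eqref{eq:improved}, $W$ generates $X^{-1}\sP_\cpt$. Hence $\sP_\op=X^{-1}\sP_\cpt$, with basis $W$.

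Changing basis by \eqref{eq:improved} now gives
\[
 \Lo(\hf)(\sigma)\equiv\Bigl(1-\frac\alpha{a_p(\hf)}\Bigr)
    \frac{Z_{\psi,\tau}(\eps^{-1};\mathbf1,\sigma)}{Z_0}\pmod{X^2}.
\]
Inserting \eqref{eq:Z}, \eqref{eq:ap} and the value of $Z_0$ gives the formula.
\end{proof}

Theorem~B is the case $(\psi,\tau)=(\chi_2,\chi_1)$. In the notation of \cite[\S6.5]{PR}, it says that the order $m$ of the image measure is $1$.

\section{Eisenstein points of arbitrary weight}\label{sec:all-weights}

In this section $p\geq5$. Outside weight one we have no analogue of Lemma~\ref{lem:rank-one} for the Hecke algebra. On the other hand, the two characters are now distinct on the decomposition group at $p$, and this gives multiplicity one in the sign of the Eisenstein functional. The argument goes back to Mazur \cite[II.14]{Maz77}. We apply it on the open curve, where it also shows that the Eisenstein functional descends to $H$.

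\subsection{Multiplicity one}

The identification of $H^{\op}$ with the ordinary part of $\varprojlim H^1_{\mathrm{et}}(Y_r,\cO(1))$ gives an action of $G_\Q$ commuting with the Hecke operators. Complex conjugation acts by $\iota$, and $\Fr_\ell^2-T_\ell\Fr_\ell+\ell\langle\ell\rangle=0$ for $\ell\nmid Np$. Ohta's theorem \cite{Oht99,Oht00} (see also \cite[\S1.7]{FK}) gives an exact sequence of Hecke modules and $G_{\Q_p}$-modules
\begin{equation}\label{eq:ohta}
 0\longrightarrow H_{\mathrm{sub}}\longrightarrow H^{\op}\longrightarrow H_{\mathrm{quo}}\longrightarrow0.
\end{equation}
As a Hecke module, $H_{\mathrm{quo}}$ is isomorphic to the projective $\Lambda$-module $M_\Lambda$ of ordinary $\Lambda$-adic modular forms of tame level $N$. On $H_{\mathrm{sub}}$, the group $G_{\Q_p}$ acts by the global character $\Fr_\ell\mapsto\ell\langle\ell\rangle$ divided by the unramified character sending Frobenius to $U_p$.

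\begin{proposition}\label{prop:mult-one}
Let $\hg$ be a primitive branch with $g=E_\kappa(\psi,\tau)$, and suppose that $\psi$ and $\psi'=\tau\kappa\eps$ are distinct on $G_{\Q_p}$. Then the space of $g$-eigenfunctionals of sign $-\psi(-1)$ on $H^Y$ has dimension at most one.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to modular forms.} Let $V$ be the $g$-eigenspace in $H^{\op}\otimes_{\Lambda,\kappa}L$. By (H1), the space in question is the subspace of $V$ on which $\iota$ acts by $\psi(-1)$. By Chebotarev's theorem, $(s-\psi(s))(s-\psi'(s))$ kills $V$ for every $s\in G_\Q$. Hence $V\oplus V^*(\psi\psi')$ has the same characteristic polynomials as $(\psi\oplus\psi')^{\dim V}$. By Brauer--Nesbitt, every constituent of $V$ is $\psi$ or $\psi'$. These characters have opposite parity, so the dimension we want is the multiplicity of $\psi$ in $V$.

The sequence \eqref{eq:ohta} remains exact after specialization at $\kappa$. On the $g$-eigenspace of its first term, $G_{\Q_p}$ acts by $\psi'$, since $a_p(g)=\psi(p)$. The multiplicity of $\psi$ is therefore at most the dimension of the $g$-eigenspace in $M_\Lambda\otimes_{\Lambda,\kappa}L$.

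\emph{Step 2: $q$-expansions.} The elements of this eigenspace are $p$-adic modular forms, determined by their $q$-expansions, and they satisfy $a_n=a_n(g)a_1$ for $n\geq1$. If its dimension is greater than one, it contains a nonzero constant. By the $q$-expansion principle on the Igusa tower \cite{Katz}, such a constant has weight zero and trivial character. Then $\kappa=\eps^{-2}$, and the eigenvalues are $a_\ell(g)=1+\ell^{-1}$ for $\ell\nmid Np$ and $a_\ell(g)=1$ for $\ell\mid Np$.

\emph{Step 3: the constant form.} We show that these eigenvalues do not occur on a primitive cuspidal branch. The trace of $\varrho_{\hg}$ would specialize to $\mathbf1+\eps^{-1}$. A prime $\ell\mid N$ would then fall under the last case in the proof of Lemma~\ref{lem:reducible}, with $\mu$ specializing to $\eps^{-1}$. This gives $a_\ell(g)=\ell^{-1}\neq1$, so $N=1$.

By Ribet's lemma \cite[Proposition~2.1]{Rib}, $\varrho_{\hg}$ has a stable lattice whose reduction is a nonsplit extension $0\to L\to T\to L(\eps^{-1})\to0$. The ordinary line reduces to a $G_{\Q_p}$-stable line with character $\eps^{-1}$, so the extension splits at $p$. But $H^1(\Z[1/p],L(1))$ is spanned by the Kummer class of $p$, whose restriction to $G_{\Q_p}$ is nonzero. This is a contradiction.
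\end{proof}

\subsection{The factorization}

\begin{theorem}\label{thm:all-weights}
Let $p\geq5$, and let $\hg$ be a primitive branch whose Galois trace specializes to a sum of two characters. Write $g=E_\kappa(\psi,\tau)$ as in Lemma~\ref{lem:reducible}, and let $\gamma$ be a basis of the compact period module of sign $-\psi(-1)$. There is $C_\gamma\in L^\times$ such that
\[
 \Lc(g)(\eta\sigma)=C_\gamma\,Z_{\psi,\tau}(\kappa;\eta,\sigma)
\]
for every primitive tame $\eta$ and every $\sigma$ with $\psi\eta\sigma(-1)=-1$.
\end{theorem}

\begin{proof}
If $\psi$ and $\tau\kappa\eps$ agree on $G_{\Q_p}$, then $\kappa=\eps^{-1}$ and $\psi(p)=\tau(p)$. The characters are primitive by Lemma~\ref{lem:reducible}, and Theorem~\ref{thm:weight-one} applies.

Otherwise, let $X$ be a local parameter of weight space at $\kappa$. Let $i\geq0$ be minimal such that $X^i\cE_{\psi,\tau}$ is regular at $\kappa$, and let $\Phi$ be its value there. It is a $g$-eigenfunctional of sign $-\psi(-1)$ on $H^Y$, and so is the pullback of the nonzero functional $\Phi_\gamma$. By Proposition~\ref{prop:mult-one}, $\Phi$ is a multiple of $\Phi_\gamma$. In particular it factors through $H$, and Proposition~\ref{prop:mellin} applies.

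Suppose that $i>0$. Then $\Phi\neq0$ by minimality. However, $\Phi$ kills every $\bL(\eta\rho)$, in one sign by Proposition~\ref{prop:mellin} and in the other by parity. This contradicts Lemma~\ref{lem:nonvanishing}. Hence $i=0$, and $\Phi(\bL(\eta\sigma))=Z_{\psi,\tau}(\kappa;\eta,\sigma)$. The right-hand side is not identically zero, so $\Phi$ is a nonzero multiple of $\Phi_\gamma$.
\end{proof}

Theorem~C is the case $\eta=\mathbf1$. The factor $\mathrm{Eul}(\sigma)$ consists of the two products in \eqref{eq:Z}. Their nontrivial terms come from the primes at which a modulus was enlarged in Lemma~\ref{lem:reducible}.

\begin{remark}
The same formula does not hold in the sign $\psi(-1)$. There the arguments of $\zeta_p$ in \eqref{eq:Z} are even, so both Kubota--Leopoldt factors vanish identically, while Lemma~\ref{lem:nonvanishing} shows that some twist of $\Lc(g)$ is nonzero. This is the sign that Sharifi's conjectures \cite{Sha} describe by cup products of cyclotomic units. At an irregular weight-one point it is covered by exchanging $\psi$ and $\tau$, which is possible only there.
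\end{remark}

\end{document}
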